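# Logarithmic Broadening of Resonant Transfer in a Frozen Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** An excited atom in a frozen gas can pass its energy to the gas by a resonant dipole-dipole process. We treat this transient for independent random positions, with no continuum or self-consistent approximation. In natural units, the transfer probability averaged over a time $T$ and over detunings between $W$ and $2W$ is proved to lie within constant factors of $\min\{1,\,1/W+(\ln T)/W^2\}$, for all large $W$ and all $T\ge2$. The resonance therefore never stops broadening, and its width grows as $\sqrt{\ln T}$. On resonance, the survival probability is at least of order $1/\sqrt{\ln T}$, which excludes every power-law decay.

## I. INTRODUCTION

Laser-cooled Rydberg atoms hardly move while they exchange electronic energy [1]. The gas then resembles an amorphous solid whose only disorder lies in the positions of the atoms. Its simplest transient starts from one atom in a state $s'$, which we call the probe, among many atoms in a state $s$. The process $ss'\to pp'$ creates a $p$ excitation, and the exchange $sp\to ps$ moves it through the gas.

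This problem was formulated by Frasier, Celli, and Blum [2]. Celli and Frasier [3], cited below as CF, replaced the gas by a continuum. They found polarization waves with frequency proportional to $P_2(\cos\theta_k)$, which fill a band of finite width. From these they obtained an approximate averaged amplitude for the probe, and they noted that the corresponding probability is unreliable.

Later work on the frozen gas has been numerical or approximate [4–6]. It shows that close pairs dominate the line width [5] and the wings of the spectrum [6]. For models with random site energies, resonance counting and renormalization arguments predict that $1/r^3$ hopping produces a logarithmically growing number of resonances [7,8], and they have been used to predict power-law relaxation [9]. The rigorous localization theory [10,11] requires independent site energies and hopping that decays faster than $1/r^3$. Neither condition holds here.

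In this paper we determine, up to constant factors, the wings of the transfer line of the actual random gas at arbitrarily long times. The answer is suggested by applying Levitov's count [8] to pairs. The probe has a neighbor with coupling of order $W$ with probability $1/W$. Pairs of bath atoms with frequency near $W$ have density $1/W^2$ per unit volume and frequency. Such a pair resonates with the probe if the mismatch is below $1/r^3$, and it has time to act if $r^3<T$. This gives $(\ln T)/W^2$ resonances. The difficulty is to prove that larger clusters, repeated scattering and the polarization waves do not change this order of magnitude. To our knowledge, neither this law nor the resulting bound on resonance has been established before.

## II. THE MODEL AND THE RESULTS

We choose units in which $\hbar$, the density and the $s$–$p$ dipole matrix element $\mu$ equal one. We set $\lambda=\mu'/\mu>0$, where $\mu'$ is the $s'$–$p'$ matrix element. With a detuning $\Delta$, the equations of CF are

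$$
i\dot a_0=\Delta a_0+\sum_lV_lc_l,\qquad i\dot c_l=V_la_0+\sum_mH_{lm}c_m, \tag{1}
$$

with $a_0(0)=1$ and $c_l(0)=0$. Here

$$
V_l=\lambda U(r_l),\qquad H_{lm}=U(r_l-r_m),\qquad U(x)=\frac{1-3\cos^2\theta_x}{|x|^3},\qquad U(0)=0. \tag{2}
$$

The positions $r_l$ form a Poisson process of unit density in a periodic cube of side $L$, and $\langle\cdot\rangle$ denotes the average over them. Fix a smooth nonincreasing function $\kappa$ that equals 1 on $[0,\frac12]$ and 0 on $[1,\infty)$. To define $U$ in the periodic cube we multiply it by $\kappa(4|x|/L)$.

All statements hold for every sufficiently large $L$, given $T$ and $W$. The notation $X\lesssim Y$ means $X\le CY$, where $C$ depends only on $\lambda$ and $\kappa$. In particular, the bounds persist as $L\to\infty$.

The survival and transfer probabilities are

$$
S(\Delta,T)=\frac1T\int_0^\infty e^{-t/T}\langle|a_0(t)|^2\rangle\,dt,\qquad P=1-S. \tag{3}
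$$

For either sign of the detuning, let

$$
\bar P(W,T)=\frac1W\int_W^{2W}P(\pm\Delta,T)\,d\Delta,\qquad \tau=\frac1W+\frac{\ln T}{W^2}. \tag{4}
$$

**Theorem 1.** There is $W_0$, depending only on $\lambda$ and $\kappa$, such that for all $W\ge W_0$ and $T\ge2$,

$$
\min(1,\tau)\lesssim\bar P(W,T)\lesssim\min(1,\tau). \tag{5}
$$

**Theorem 2.** For all sufficiently large $T$ and all $|\Delta|\le\sqrt{\ln T}$,

$$
S(\Delta,T)\gtrsim\frac1{\sqrt{\ln T}}. \tag{6}
$$

Define the line width at a small fixed level $p$ as the supremum of the $W$ with $\bar P\ge p$. By Eq. (5), it lies within constant factors of $\sqrt{(\ln T)/p}$ as $T\to\infty$. For $\lambda=1$ and $\Delta=0$ the probe is a typical atom of the gas, so Eq. (6) also bounds the mean return probability of a single $p$ excitation.

We use two standard results. The first is the Mecke formula [12]. It says that the average of a sum over ordered $k$-tuples of distinct atoms equals the integral, over $k$ points, of the average of the summand in the gas with atoms added at those points.

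The second is the weak-type inequality for the Hilbert-space-valued Cauchy transform [13]. For vectors $b_n$ in a Hilbert space, real $E_n$ and $\eta>0$,

$$
\operatorname{meas}\Big\{\omega:\Big\|\sum_n\frac{b_n}{\omega+i\eta-E_n}\Big\|>x\Big\}\le\frac Cx\sum_n\|b_n\|, \tag{7}
$$

with an absolute constant $C$.

## III. THE RESPONSE AT FIXED FREQUENCY

Let $\eta=1/(2T)$, $z=\omega+i\eta$ and $G=(z-H)^{-1}$. A unit source at $y$ produces a polarization $\psi^y$, and this produces a reaction field at $y'$:

$$
\psi^y_l=\sum_mG_{lm}U(r_m-y),\qquad M(y',y)=\sum_lU(r_l-y')\psi^y_l. \tag{8}
$$

The function $M$ is symmetric. Since $\operatorname{Im}G=-\eta G^*G$,

$$
\operatorname{Im}M(y,y)=-\eta\|\psi^y\|^2,\qquad|\operatorname{Im}M(y',y)|\le\eta\|\psi^{y'}\|\|\psi^y\|. \tag{9}
$$

The Green's function of the probe, and the squared norm of the probe together with its polarization cloud, are

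$$
\mathcal G=\frac1{z-\Delta-\lambda^2M(0,0)},\qquad N=1+\lambda^2\|\psi^0\|^2. \tag{10}
$$

Put $\mathcal L=-\operatorname{Im}\mathcal G/\pi=\eta N|\mathcal G|^2/\pi$. Plancherel's theorem gives

$$
S=\frac\eta\pi\Big\langle\int|\mathcal G|^2d\omega\Big\rangle,\qquad P=\Big\langle\int(1-1/N)\,\mathcal L\,d\omega\Big\rangle. \tag{11}
$$

The function $\mathcal L$ is a probability density both in $\omega$ and in $\Delta$. As a function of $\omega$, it is a spectral measure of mean $\Delta$ and variance $\|V\|^2$, convolved with a Lorentzian of half-width $\eta$. Its mass at $|\omega-\Delta|>W/4$ is therefore $\lesssim\|V\|^2/W^2+1/W$.

As a function of $\Delta$, it is a Lorentzian whose mass at $|\omega-\Delta|>W/4$ is

$$
\lesssim\mathbf 1\big[\lambda^2|M(0,0)|>W/8\big]+\frac{\eta+\lambda^2|\operatorname{Im}M(0,0)|}{W}.
$$

The average of this expression over an $\omega$ interval of length $W/2$ is again $\lesssim\|V\|^2/W^2+1/W$. This follows from Eq. (7) and from $\lambda^2\int|\operatorname{Im}M(0,0)|\,d\omega=\pi\|V\|^2$.

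Both masses are at most one, and

$$
\langle\min(1,\|V\|^2/W^2)\rangle\le\int\min(1,\lambda^2U^2/W^2)\,d^3x\lesssim1/W.
$$

With $I=\{W/2\le|\omega|\le4W\}$ and $I'=\pm[5W/4,7W/4]$, we conclude that

$$
\frac1W\int_{I'}\langle1-1/N\rangle\,d\omega-\frac CW\le\bar P\le\frac1W\int_I\langle1-1/N\rangle\,d\omega+\frac CW. \tag{12}
$$

Set $K=2^{24}$, and choose the length $R_0$ so that $L/R_0$ is a power of $K$ and

$$
8(1+\lambda)\le WR_0^3<8(1+\lambda)K^3. \tag{13}
$$

Both theorems rest on the following estimate, which is proved in Secs. V and VI.

**Proposition.** For $\omega\in I$ there is a function $\gamma$ of the configuration, with $0\le\gamma\le1$ and

$$
\frac1W\int_I\langle\gamma^2\rangle\,d\omega\lesssim\tau, \tag{14}
$$

that has the following property. Let $\gamma_x$ be its value for the configuration seen from $x$. Suppose that $\gamma_x,\gamma_{x'}<1$ and $|x-x'|^3\le T$. Then no atom lies within $3R_0$ of $x$, and for $|y-x|\le R_0$ and $|y'-x'|\le R_0$,

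$$
\|\psi^y\|\le\gamma_x,\qquad|M(y',y)|+R_0|\nabla_yM(y',y)|\le\frac{\gamma_x+\gamma_{x'}}{(R_0+|x-x'|)^3}. \tag{15}
$$

The Proposition gives $1-1/N\lesssim\gamma_0^2$. The upper bound of Theorem 1 then follows from Eqs. (12) and (14).

## IV. RESONANT PAIRS

The lower bounds come from adding atoms to the gas and tuning their separation. Fix a small constant $\gamma_*$, and call a point $x$ *quiet* if $\gamma_x\le\gamma_*$. By Eq. (14), there is a constant $\tau_*>0$ with the following property. If $\tau\le\tau_*$, any two given points are both quiet with probability at least $1/2$, on average over $\omega\in I'$.

Consider the directions in which $1-3\cos^2\theta$ has the sign of $\omega$ and modulus between $1/2$ and 1. In each of them take the radial segment $bR_0\le|y|\le R_0$. At the outer end, $|U|$ and $\lambda|U|$ are at most $W/8$. We choose the constant $b$ so that both exceed $8W$ at the inner end. Along the segments, $R_0^{-3}\le2|U|\lesssim W$ and $|\nabla U|\lesssim W/R_0$.

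Suppose that on each segment a real function $\xi$ has Lipschitz constant $\lesssim W/R_0$ and takes values above $W/2$ and below $-W/2$. Then, for $0<\delta\le1$,

$$
\operatorname{vol}\{y:|\xi(y)|\le\delta\}\gtrsim R_0^3\delta/W\gtrsim\delta/W^2. \tag{16}
$$

**A distant pair.** Let $\omega\in I'$, let $0$ and $x$ be quiet, and suppose that $1\le|x|^3\le T$ and $|U(x)|\ge\frac12|x|^{-3}$. Add atoms at $x_1=x$ and $x_2=x+y$. The components $\mathbf c=(c_1,c_2)$ of the new vector $GV$ on these atoms satisfy

$$
Q\mathbf c=\lambda\Phi,\qquad Q_{ik}=z\delta_{ik}-U(x_i-x_k)-M(x_i,x_k),\qquad\Phi_i=U(x_i)+M(x_i,0). \tag{17}
$$

Here $M$ refers to the original gas. On the original atoms the new vector is $\lambda\psi^0+c_1\psi^{x_1}+c_2\psi^{x_2}$. By Eq. (15), the new value of $N$ is thus $\lesssim1+|\mathbf c|^2$.

Equation (15) also shows that $\operatorname{Re}Q$ has an eigenvalue $\xi(y)=\omega-U(y)+O(\gamma_*W)$, with a real unit eigenvector $\mathbf v=(1,1)/\sqrt2+O(\gamma_*)$. This eigenvalue meets the conditions of Eq. (16).

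For small $\gamma_*$ and large $W$ we have $|\mathbf v\cdot\Phi|\ge\frac12|x|^{-3}$, and Eq. (9) gives $\|\operatorname{Im}Q\|\le3\eta$. Multiplying Eq. (17) by $\mathbf v$, we find

$$
\tfrac12\lambda|x|^{-3}\le(|\xi|+3\eta)\,|\mathbf c|.
$$

Since $\eta\le|x|^{-3}$, it follows that $|\mathbf c|^2/N\gtrsim1$ whenever $|\xi|\le|x|^{-3}$. This holds on a set of $y$ of volume $\gtrsim W^{-2}|x|^{-3}$.

Now $1-1/N=\sum_l|(GV)_l|^2/N$. Keep in this sum only the pairs in which each atom is the sole neighbor of the other within distance $R_0$. Such pairs are disjoint, and the added pair is one of them. For $\tau\le\tau_*$, the Mecke formula gives

$$
\frac1W\int_{I'}\langle1-1/N\rangle\,d\omega\gtrsim\frac1{W^2}\int_1^{T^{1/3}}\frac{dr}r=\frac{\ln T}{3W^2}. \tag{18}
$$

By the spectral theorem, $N$ increases with $T$. If $\tau>\tau_*$, we may therefore apply Eq. (18) at the earlier time $\exp(\tau_*W^2/2)$. With Eq. (12) we obtain, for all $T\ge2$,

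$$
\bar P+C/W\gtrsim\min(1,W^{-2}\ln T). \tag{19}
$$

**A near neighbor.** Let $W\le|\Delta|\le2W$. With probability $\gtrsim1/W$, the unit ball contains exactly one atom, its coupling obeys $W\le|V_l|\le2W$, and the other atoms have $\sum|r_m|^{-6}\lesssim1$.

The probe and this atom form a two-level system with splitting at least $2W$. Each of its eigenvectors has weight at least $(1-2^{-1/2})/2>1/8$ on the probe. Each is also an approximate eigenvector of the full system, with error $O(1)$. For large $W$, the spectral measure $\nu$ of the probe therefore gives weight at least $1/9$ to each of two intervals a distance at least $W$ apart. Since

$$
S=\Big\langle\iint\frac{d\nu(E)\,d\nu(E')}{1+T^2(E-E')^2}\Big\rangle,
$$

we get $P\gtrsim1/W$. Together with Eq. (19), this proves the lower bound of Theorem 1.

**Survival on resonance.** Take $W=C_1\sqrt{\ln T}$, with $C_1\ge10$ so large that $\tau\le\tau_*$ for large $T$. Then $|\Delta|\le W/10$. Let $\omega\in I'$, let $0$ be quiet, and add one atom at a point $y$ of the segments. Eliminating the original atoms gives $\mathcal G=Q_{22}/\det Q$, where now

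$$
Q=\begin{pmatrix}z-\Delta-\lambda^2M(0,0)&-\lambda[U(y)+M(0,y)]\\-\lambda[U(y)+M(0,y)]&z-M(y,y)\end{pmatrix}.
$$

By Eq. (15), the function $\xi=W^{-1}\operatorname{Re}\det Q$ meets the conditions of Eq. (16), and $|Q_{22}|\ge W/2$. By Eq. (9), $|\operatorname{Im}\det Q|\lesssim\eta W$. Hence $|\mathcal G|\gtrsim1/\eta$ on a set of $y$ of volume $\gtrsim\eta/W^2$.

The added atom is the only one within $R_0$ of the probe, so the Mecke formula counts no configuration twice. Equation (11) yields

$$
S\gtrsim\eta\cdot W\cdot\frac{\eta}{W^2}\cdot\frac1{\eta^2}=\frac1W,
$$

which is Theorem 2.

## V. LOCALITY AT EACH LENGTH SCALE

To prove the Proposition, we switch on the interaction one length scale at a time. Here we show that, at most frequencies, the response remains weak and local on the scale of the interaction range. The argument borrows induction on scales [14], fractional moments [10], and weak-type bounds on Hilbert–Schmidt norms [15] from localization theory. An average over frequency takes the place of the usual average over site energies.

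Let $R_j=K^jR_0$, and let $\ell$ be the first index with $R_\ell\ge TW$. Then $\ell\lesssim\ln(TW)$. Define

$$
U_{\le j}(x)=U(x)\kappa(|x|/R_j),\qquad U_j=U_{\le j}-U_{\le j-1}\quad(j\ge1).
$$

We have $U_j(x)=R_j^{-3}u(x/R_j)$ for a fixed smooth function $u$. The support of $U_j$ lies in $R_{j-1}/2\le|x|\le R_j$, and $\int U_j=0$.

At scale $j$, divide space into cubic cells with corners on $R_j\mathbb Z^3$. Cells are labeled by integer vectors $a$, and $|a-b|$ is the periodic maximum distance. A *region* is either the whole periodic cube or a rectangular block of cells with sides at most $L/4$. The longest side of a region $A$, counted in cells, is $|A|$.

Let $G_j^A$ be the resolvent at $z$ of the atoms in $A$ with interaction $U_{\le j}$, extended by zero to the other atoms. For the whole cube we write $G_j$.

**Measuring the response.** For $f$ in the Sobolev space $H^2([0,1]^3)$ and a vector $v$ on the atoms, set

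$$
J_a(f,v)_l=R_j^{-3/2}\,\mathbf 1[r_l\in\text{cell }a]\left\{f(r_l/R_j-a)+\Big(\frac{R_j}{\operatorname{dist}(r_l,R_j\mathbb Z^3)}\Big)^{1/2}v_l\right\}. \tag{20}
$$

For a matrix $O$, let $[O]_{ab}=\|J_a^*OJ_b\|_{\rm HS}$, the Hilbert–Schmidt norm. These brackets have three properties.

1. Point evaluation is bounded on $H^2$, and the fourth power of the weight in Eq. (20) is integrable. Hence $\langle\|J_a\|_{\rm HS}^4\rangle\lesssim1+R_j^{-3}$.
2. Restricting $f$ and $v$ to subcells shows that a bracket at scale $j$ is bounded by a constant times the sum of the brackets of its subcells at scale $j-1$.
3. The block of the matrix $U_j$ between cells $a'$ and $b'$ vanishes unless $|a'-b'|\le1$. Because $u$ is smooth, this block has the form $J_{a'}OJ_{b'}^*$ with $\|O\|\lesssim1$.

The third property gives

$$
[OU_jO']_{ab}\lesssim\sum_{|a'-b'|\le1}[O]_{aa'}[O']_{b'b}. \tag{21}
$$

**The spectral weight in the wings.** Let $\Pi$ project on the eigenvalues of modulus greater than $W/4$ of the Hamiltonian in $G_j^A$. We claim that

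$$
\langle\|\Pi J_a\|_{\rm HS}^2\rangle\lesssim1/W. \tag{22}
$$

Call an atom *crowded* if another lies within $R_0$ of it. This has probability $\lesssim1/W$. On vectors supported on uncrowded atoms, the interaction acts as $U'=U_{\le j}\mathbf 1[|x|>R_0]$. Splitting a vector in $A$ into its crowded and uncrowded parts, we get

$$
\|\Pi v\|\le\|v_{\rm cr}\|+(4/W)\|U'v_{\rm un}\|.
$$

Since $\int U'^2\lesssim W$, the unit vector on an added atom has $\langle\|\Pi v\|^2\rangle\lesssim1/W$. By the Mecke formula, this accounts for the second term in Eq. (20).

For the first term, take $v_l=\phi(r_l)$ with $\phi$ deterministic. Then $\langle\|v_{\rm cr}\|^2\rangle\lesssim\|\phi\|_{L^2}^2/W$, and

$$
\langle\|U'v_{\rm un}\|^2\rangle=\int d^3x\,\Big\langle\Big|\sum_{l\ \rm uncrowded}U'(x-r_l)\phi(r_l)\Big|^2\Big\rangle.
$$

The atom added at $x$ can crowd only atoms for which $U'(x-r_l)=0$, so it does not affect the sum.

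The mean of the sum is $(U'*\phi)(x)$ times a probability. The Bessel expansion that gives the polarization waves of CF also gives

$$
|\widehat{U'}(k)|\le8\pi\int_0^\infty|j_2(x)|\,\frac{dx}x<\infty. \tag{23}
$$

The mean therefore contributes $\lesssim\|\phi\|_{L^2}^2$.

To bound the variance, group the terms by cells of side $R_0$. Cells at distance three or more contribute independently, so the variance is $\lesssim\int|U'(x-y)\phi(y)|^2d^3y$. Its integral over $x$ is $\lesssim W\|\phi\|_{L^2}^2$.

Thus $\langle\|\Pi v\|^2\rangle\lesssim\|\phi\|_{L^2}^2/W$. The squared $L^2$ norms of an orthonormal basis of $H^2([0,1]^3)$ have a finite sum, and Eq. (22) follows.

**Regular frequencies.** Let $h(x)=\min(x^2,\sqrt x)$. This function satisfies $h(x+y)\le4h(x)+4h(y)$ and $\int_0^\infty h'(x)\,dx/x<\infty$.

For $\omega\in I$, the part of $G_j^A$ on the range of $1-\Pi$ has norm at most $4/W$, and property 1 bounds the mean square of its bracket. To the other part we apply Eq. (7), with $b_n=J_a^*|n\rangle\langle n|J_b$ and

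$$
\sum_n\|b_n\|_{\rm HS}\le\|\Pi J_a\|_{\rm HS}\|\Pi J_b\|_{\rm HS}.
$$

Using Eq. (22), we find

$$
\frac1W\int_I\langle h([G_j^A]_{ab})\rangle\,d\omega\lesssim\frac{1+R_j^{-3}}{W^2}. \tag{24}
$$

Define the nonrandom functions of $\omega$

$$
m_j=\sup_{A,a,b}|A|^{-10}\langle h([G_j^A]_{ab})\rangle,\qquad p_j=\frac{2^{-j}}W+\sum_{i=0}^j2^{i-j}m_i.
$$

Note that $m_j\le p_j$ and $p_{j-1}\le2p_j$. Up to translation there are $O(n^8)$ triples $(A,a,b)$ with $a,b\in A$ and $|A|=n$. Bounding the supremum by the sum, we obtain from Eq. (24)

$$
\frac1W\int_I\sum_{j=0}^\ell p_j\,d\omega\lesssim\frac1W+\frac\ell{W^2}\lesssim\tau. \tag{25}
$$

Call $\omega$ *regular* if $\sum_jp_j\le p_*$, where $p_*$ is a sufficiently small constant. The other frequencies in $I$ have measure $\lesssim W\tau$, and for them we set $\gamma=1$. From now on $\omega$ is fixed and regular.

**The induction.** Put $s=1/100$, $\alpha=1/8$ and $\epsilon_j=p_j^{s/10}$, so that $K^\alpha=8$. We prove, for $0\le j\le\ell$ and $n\ge1$, that

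$$
\langle[G_j^A]_{ab}^s\rangle\le|A|^{130}\epsilon_j^{2n^\alpha}\qquad\text{if }|a-b|=n, \tag{26a}
$$

$$
\langle[G_j^A-G_j^B]_{ab}^s\rangle\le|A|^{130}\epsilon_j^{n^\alpha}\qquad\text{if }a\in B\subset A,\ \operatorname{dist}(a,A\setminus B)\ge n. \tag{26b}
$$

For $n\le300$, the inequality $x^s\le h(x)^{s/2}+h(x)^{2s}$ bounds both left sides by $4|A|p_j^{s/2}$. This suffices because $2\cdot300^\alpha<5$.

For $j=0$ and $n>300$, either bracket vanishes unless a chain of $n$ distinct atoms, with steps at most $R_0$, starts in cell $a$. By the Mecke formula this has probability at most $(C/W)^n\le(Cp_0)^n$. The Schwarz inequality then gives Eqs. (26).

Now let $j\ge1$ and $n>300$. Assume Eqs. (26) at scale $j-1$, and Eq. (26a) at scale $j$ for smaller distances. Every bracket that occurs below has a moment of order $1/2$ that is $\lesssim|A|^{10}$. If $ZY$ is a product of at most five such brackets, Hölder's inequality gives

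$$
\langle(ZY)^s\rangle\le\langle Z^s\rangle^{9/10}\langle Z^sY^{10s}\rangle^{1/10}\lesssim|A|\,\langle Z^s\rangle^{9/10}. \tag{27}
$$

For a union of cells $A'\subset A$, let $D=G_{j-1}^A-G_{j-1}^{A'}$. The resolvent identity $G_j=G_{j-1}+G_{j-1}U_jG_j$ holds in both $A$ and $A'$. It implies

$$
G_j^A-G_j^{A'}=(1+G_j^{A'}U_j)\,D\,(1+U_jG_j^A). \tag{28a}
$$

Substituting the transpose of this equation in its last factor gives

$$
G_j^A-G_j^{A'}=(1+G_j^{A'}U_j)\big\{D+D(U_j+U_jG_j^AU_j)D\big\}(1+U_jG_j^{A'}). \tag{28b}
$$

To prove Eq. (26a), take $A'=B\cup B'$, where $B$ and $B'$ consist of the cells of $A$ within distance $n/8$ of $a$ and of $b$. Then $G_j^{A'}=G_j^B+G_j^{B'}$. The two terms are independent, and $[G_j^{A'}]_{ab}=0$.

By Eq. (21), the $ab$ bracket of Eq. (28b) is bounded by a constant times a sum of $O(|A|^{12})$ products of at most five brackets. Each product is of one of two kinds.

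- The first $D$ starts within $n/16$ of $a$, or the last $D$ ends within $n/16$ of $b$. Take that bracket as $Z$. There $D$ equals $G_{j-1}^A-G_{j-1}^B$ or $G_{j-1}^A-G_{j-1}^{B'}$, and Eq. (26b) applies at scale $j-1$ with distance at least $Kn/17$.
- The product contains a bracket of $G_j^B$ and a bracket of $G_j^{B'}$, each spanning a distance between $n/17$ and $n/8$. Take their product as $Z$, and use independence and Eq. (26a).

Since $\epsilon_{j-1}\le\epsilon_j^{1/2}$, both kinds carry the factor $\epsilon_j^{4(n/17)^\alpha}$ in $\langle Z^s\rangle$. Equation (27) therefore gives

$$
\langle[G_j^A]_{ab}^s\rangle\lesssim|A|^{13}\big(|A|^{117}+n^{234}\big)\epsilon_j^{3.6(n/17)^\alpha}.
$$

As $3.6\cdot17^{-\alpha}>2.5$, this implies Eq. (26a) when $p_*$ is small, uniformly in $n$ and $j$.

With Eq. (26a) known at scale $j$, we prove Eq. (26b) from Eq. (28a) with $A'=B$. There are $O(|A|^6)$ products. In each, either $D$ starts within $n/2$ of $a$, or a bracket of $G_j^B$ spans at least $n/3$ cells. In the first case, Eq. (26b) applies at scale $j-1$ with distance $Kn/3$. In the second, Eq. (26a) applies at scale $j$. By Eq. (27), the total is $\lesssim|A|^{124}\epsilon_j^{1.8(n/3)^\alpha}$. Since $1.8\cdot3^{-\alpha}>1.5$, the induction is complete.

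**The local susceptibility.** Let $B(a)$ be the cube of cells within distance $n_*$ of $a$, where $n_*$ is a fixed integer with $n_*^\alpha\ge20/s$. Split the response of cell $a$ into a local part and a remainder:

$$
g_a=\sum_b[G_j^{B(a)}]_{ab},\qquad\tilde g_a=\sum_be^{2|a-b|^\alpha}[G_j-G_j^{B(a)}]_{ab}.
$$

Write $G_j-G_j^{B(a)}$ as a telescoping sum over cubes of radii $n=n_*,2n_*,4n_*,\dots$, ending with the whole periodic cube. By Eq. (26b), the step starting at radius $n$ contributes $\lesssim n^{133}e^{Cn^\alpha}\epsilon_j^{n^\alpha}$ to $\langle\tilde g_a^s\rangle$. For small $p_*$ the sum is at most $\epsilon_j^{n_*^\alpha/2}\le p_j$. Hence

$$
\langle h(g_a)\rangle\lesssim p_j,\qquad\langle\tilde g_a^s\rangle\le p_j. \tag{29}
$$

We measure the susceptibility near the origin at scale $j$ by

$$
\chi_j=\sum_ae^{-|a|^\alpha}(g_a+\tilde g_a).
$$

Since $h(tx)\le\sqrt t\,h(x)$ for $t\le1$,

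$$
h\Big(\sum_ae^{-|a|^\alpha}g_a\Big)\lesssim h\big(\max_ae^{-|a|^\alpha/2}g_a\big)\le\sum_ae^{-|a|^\alpha/4}h(g_a).
$$

The terms in $\tilde g_a$ are handled by the subadditivity of $x^s$. Because $\min(1,x^2)$ is bounded by both $h(x)$ and $x^s$, we obtain

$$
\langle\min(1,\chi_j^2)\rangle\lesssim p_j. \tag{30}
$$

## VI. GROWTH OF THE POLARIZATION CLOUD

We now follow a source and its cloud through the scales. As in Ref. [8], the important variable is the total dipole amplitude, since higher moments lose influence as the scale grows.

Identify a vector $v$ with the distribution $\sum_lv_l\delta_{r_l}$. For a distribution $\sigma$, let $\sigma(f)$ be its value on a test function and $U_j\sigma$ the field it produces. With $w_j(x)=\exp[(|x|/R_j)^\alpha]$, define

$$
q_j(\sigma)=\sup\big\{|\sigma(f)-\sigma(1)f(0)|:\ R_j^{|\beta|}|\partial^\beta f|\le w_j\text{ for }1\le|\beta|\le2\big\},
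$$

and $\|\sigma\|_j=|\sigma(1)|+q_j(\sigma)$. The definition gives $q_j(\sigma)\le q_{j-1}(\sigma)/K$.

Call $F$ a *unit field* at scale $j$ if $R_j^{|\beta|}|\partial^\beta F|\le R_j^{-3}w_j^{-8}$ for $|\beta|\le2$. The field $U_j\delta_0$ is a constant times a unit field. Test $\sigma$ against $\partial^\beta U_j(x-\cdot)$ and use $w_{j-1}=w_j^8$. This shows that

$$
U_j\sigma=\sigma(1)\,U_j\delta_0+Cq_{j-1}(\sigma)\,F \tag{31}
$$

for some unit field $F$.

Put $\rho_j(x)=R_j/|x|+|x|/R_j$. For every unit field,

$$
\|G_jF\|_j+\|\rho_j^{1/2}G_jF\|\lesssim\sum_{a,b}e^{2|b|^\alpha}[G_j]_{ba}\,e^{-3|a|^\alpha}\lesssim\chi_j. \tag{32}
$$

Indeed, on cell $b$ the test functions $1$ and $f-f(0)$ have rescaled $H^2$ norm $\lesssim e^{2|b|^\alpha}$. The second term in Eq. (20) controls the weighted norm, including its singularity at the origin. The last step uses $|b|^\alpha\le|a|^\alpha+|a-b|^\alpha$.

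**Cancellation between scales.** The first-order change in the dipole amplitude at scale $j$ is

$$
X_j=(G_jU_j\delta_0)(1),\qquad|X_j|\lesssim\chi_j.
$$

Summing absolute values would lose too much. Instead we show that the partial sums $\Xi_j=X_1+\dots+X_j$ satisfy

$$
\big\langle\min\big(1,\max_{j\le\ell}|\Xi_j|^2\big)\big\rangle\lesssim\sum_jp_j. \tag{33}
$$

Fix $k$ so that the cubes $B(a)$ at scale $j-k$ have diameter at most $R_{j-1}/4$. The first $k$ terms are covered by Eq. (30). For $j>k$, put $i=j-k$ and $X_j'=(G_iU_j\delta_0)(1)$. We have

$$
G_j-G_i=\sum_{m=i+1}^jG_mU_mG_{m-1}.
$$

At each of these scales, $U_j\delta_0$ is a constant times a unit field. Equations (31) and (32) thus give $|X_j-X_j'|\lesssim\sum_{m=i+1}^j\chi_m\chi_{m-1}$. These errors add up to $\lesssim\sum_m\chi_m^2$.

Next translate the grid of scale $i$ by a uniformly random vector, chosen independently for each $j$. This leaves $X_j'$ unchanged and preserves Eq. (29). With $\mathbf 1_a$ the indicator of a translated cell, define

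$$
Z_j=\sum_a\mathbf 1[g_a\le1]\,\big(G_i^{B(a)}\mathbf 1_aU_j\delta_0\big)(1).
$$

Only a bounded number of cells contribute. If all of them have $g_a\le1$, then $|X_j'-Z_j|$ is bounded by a constant times the sum of their $\tilde g_a$. Equation (29) therefore gives

$$
\langle\min(1,|X_j'-Z_j|)\rangle\lesssim p_i,\qquad\langle|Z_j|^2\rangle\lesssim p_i.
$$

By translation invariance, the mean of the term whose cell has corner $y$ is $\Lambda(U_j(y+\cdot))$. Here $\Lambda$ is a bounded linear functional on $H^2$ of a cell, and it does not depend on $y$. Averaging over the grid, we find

$$
\langle Z_j\rangle=R_i^{-3}\int\Lambda(U_j(y+\cdot))\,d^3y=0,
$$

because $\int U_j=0$.

Finally, $Z_j$ depends only on its own grid and on the atoms in $R_{j-1}/4\le|x|\le2R_j$. The $Z_j$ with even $j$ are therefore independent, as are those with odd $j$. Doob's $L^2$ maximal inequality for these two sequences, together with the error bounds above, proves Eq. (33).

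**The recursion.** Define

$$
\zeta^2=\sum_l(R_\ell+|r_l|)^{-6},\qquad\Gamma^2=\sum_{j=1}^\ell\chi_j^2+\max_{j\le\ell}|\Xi_j|^2+T^2\zeta^2.
$$

Set $\gamma=1$ if an atom lies within $3R_0$ of the origin. Otherwise set $\gamma=\min(1,C_2\Gamma)$, with $C_2$ a large constant. Both the probability of the first case and $T^2\langle\zeta^2\rangle$ are $\lesssim1/W$. Equations (25), (30) and (33) then give Eq. (14).

It remains to prove Eq. (15) when $\gamma<1$, so that $\Gamma$ is small. Let the source $\sigma_0$ be $\delta_y$ or $R_0\partial_{y_i}\delta_y$, with $|y|\le R_0$. Then $\|\sigma_0\|_0\lesssim1$. Put

$$
\psi_j=G_jU_{\le j}\sigma_0,\qquad\sigma_j=\sigma_0+\psi_j.
$$

No atom is within $R_0$ of the source, so $\psi_0=0$. Subtracting the equations for consecutive scales gives

$$
\psi_j-\psi_{j-1}=G_jU_j\sigma_{j-1}. \tag{34}
$$

Write $d_j=\sigma_j(1)$ and $q_j=q_j(\sigma_j)$. Equations (31) and (32) yield

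$$
d_j=d_{j-1}(1+X_j)+O(\chi_jq_{j-1}),\qquad q_j\le q_{j-1}/K+C\chi_j(|d_{j-1}|+q_{j-1}).
$$

Suppose that $|d_j-d_0|\le1$ for $j<n$. Then $q_j\le q_{j-1}/2+C\chi_j$ for $j\le n$, and hence $\sum_{j\le n}q_j^2\lesssim1$. Moreover,

$$
e^{-\Xi_j}d_j-e^{-\Xi_{j-1}}d_{j-1}=O(\chi_j^2+\chi_jq_{j-1}).
$$

Summing and using the Schwarz inequality gives $|d_n-d_0|\lesssim\Gamma$. For small $\Gamma$ the supposition thus propagates to all scales.

Each increment in Eq. (34) is now $\lesssim\chi_j$ in both norms of Eq. (32). The contraction of $q_j$ gives $q_j(\psi_j)\lesssim\Gamma$. Since $\sum_i\rho_i(x)^{-1}\lesssim1$ for every $x$, the Schwarz inequality gives

$$
\|\psi_j\|^2\lesssim\sum_{i\le j}\|\rho_i^{1/2}(\psi_i-\psi_{i-1})\|^2\lesssim\sum_i\chi_i^2.
$$

Altogether,

$$
\|\psi_j\|_j+\|\psi_j\|\lesssim\Gamma\qquad(j\le\ell). \tag{35}
$$

The rest of the interaction, $U_>=U-U_{\le\ell}$, obeys $|\partial^\beta U_>(x)|\lesssim(R_\ell+|x|)^{-3-|\beta|}$. By Eq. (35), $|U_>\sigma_\ell(x)|\lesssim(R_\ell+|x|)^{-3}$, so this field has norm $\lesssim\zeta$ on the atoms. The analogue of Eq. (34) for the full polarization $\psi$ gives

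$$
\|\psi-\psi_\ell\|=\|GU_>\sigma_\ell\|\lesssim\zeta/\eta\lesssim\Gamma. \tag{36}
$$

This proves the first bound in Eq. (15).

**The reaction field.** Let $M_j$ be the function $M$ for the interaction $U_{\le j}$, so that $M_0=0$ at the points considered. On the atoms, $U_{\le j}\sigma_j=z\psi_j$. Use this to evaluate $\sigma_j^{y'}(U_{\le j}\sigma_{j-1}^y)$ and $\sigma_j^{y'}(U_{\le j-1}\sigma_{j-1}^y)$, and subtract. The result is

$$
M_j(y',y)-M_{j-1}(y',y)=\psi_j^{y'}(U_j\sigma_{j-1}^y)+(U_j\psi_{j-1}^y)(y'). \tag{37}
$$

Apply Eqs. (31) and (35) about the centers $x$ and $x'$, and use $w_j(x+x')\le w_j(x)w_j(x')$. The right side of Eq. (37) is then

$$
\lesssim(\Gamma_x+\Gamma_{x'})\,R_j^{-3}/w_j(x-x').
$$

Its sum over $j$ is $\lesssim(\Gamma_x+\Gamma_{x'})(R_0+|x-x'|)^{-3}$.

The identity (37) also holds for the last step, with $U_>$ in place of $U_j$. By Eqs. (35) and (36), that step contributes

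$$
\lesssim(\Gamma_x+\Gamma_{x'})R_\ell^{-3}+\Gamma_{x'}\zeta_x\lesssim(\Gamma_x+\Gamma_{x'})/T.
$$

This obeys the same bound, because $|x-x'|^3\le T$. Replacing $\delta_y$ by $R_0\partial_{y_i}\delta_y$ gives the bound on the gradient. Taking $C_2$ large enough completes the proof of the Proposition, and with it the proofs of both theorems.

## VII. DISCUSSION AND CONCLUSIONS

Theorem 1 shows where the continuum picture fails. The self-energy that CF adopt for the random medium is the Cauchy transform of a positive measure of mass $\|V\|^2$ on the band of polarization waves. With that self-energy, $N-1\lesssim\|V\|^2/W^2$ far outside the band, and Eq. (12) gives $\bar P\lesssim1/W$ at all times. The same is true if the exchange $sp\to ps$ is omitted. In the actual gas, transfer to distant pairs dominates once $\ln T\gg W$. At long enough times $\bar P$ exceeds a fixed positive constant, however large $W$ is.

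The polarization waves nevertheless enter the proof. The finite width of their band, expressed by Eq. (23), keeps the spectral weight at high frequency small. The vanishing angular mean of $U$ produces the cancellation in Eq. (33).

Theorem 2 has the same origin as the broadening. Pairs with splitting much larger than $\sqrt{\ln T}$ have rarely found a partner by time $T$, and a fraction of order $1/\sqrt{\ln T}$ of the probes belong to such pairs. Consequently $\langle|a_0(t)|^2\rangle$ cannot decay like any power of $t$, whatever the nature of transport in the center of the band.

The results have several limits. The constants are not numerically useful, and the exact line shape is not determined. Theorem 1 concerns averages over time and over an octave of detunings. Theorem 2 is a lower bound only, and we have not shown that $S(0,T)$ tends to zero. Finally, the model allows arbitrarily close pairs. In an experiment, atomic motion and radiative decay limit $T$, and a minimum distance between Rydberg atoms limits the range of $W$ over which Eq. (5) can apply.

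## REFERENCES

[1] W. R. Anderson, J. R. Veale, and T. F. Gallagher, Phys. Rev. Lett. **80**, 249 (1998); I. Mourachko *et al.*, Phys. Rev. Lett. **80**, 253 (1998).

[2] J. S. Frasier, V. Celli, and T. Blum, Phys. Rev. A **59**, 4358 (1999), arXiv:cond-mat/9812313.

[3] V. Celli and J. S. Frasier, "Laser Excitation of Polarization Waves in a Frozen Gas," arXiv:cond-mat/9908230.

[4] J. S. Frasier and V. Celli, arXiv:cond-mat/0008433; F. Robicheaux and N. M. Gill, arXiv:1401.4776.

[5] B. Sun and F. Robicheaux, Phys. Rev. A **78**, 040701(R) (2008).

[6] T. Scholak, T. Wellens, and A. Buchleitner, Phys. Rev. A **90**, 063415 (2014), arXiv:1409.5625.

[7] P. W. Anderson, Phys. Rev. **109**, 1492 (1958). See also D. E. Logan and P. G. Wolynes, J. Chem. Phys. **87**, 7199 (1987).

[8] L. S. Levitov, Europhys. Lett. **9**, 83 (1989); Phys. Rev. Lett. **64**, 547 (1990); arXiv:cond-mat/9908178.

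[9] G. Kucsko *et al.*, Phys. Rev. Lett. **121**, 023601 (2018), arXiv:1609.08216.

[10] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[11] H. Jiang and Y. Shi, "Localization for Anderson Models with Power-Law Hopping at Non-Subcritical Decay Exponents," arXiv:2612.05335.

[12] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4.

[13] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton University Press, 1970), Chap. II, Secs. 2 and 5. The kernel $1/(\omega+i\eta)$ has a Fourier transform bounded uniformly in $\eta$ and a derivative bounded by $\omega^{-2}$, so the constant in Eq. (7) does not depend on $\eta$.

[14] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983).

[15] M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker, and G. Stolz, Invent. Math. **163**, 343 (2006).
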